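\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title[Singular integral operators with groups of shifts]
{Fredholm Criteria for Singular Integral Operators with Groups of Shifts
and Slowly Oscillating Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 45E05; Secondary 47A53, 47B33, 47G10, 37A20}

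\begin{abstract}
Karlovich, Karlovich, and Lebre showed that a singular integral operator
$A_+P^++A_-P^-$ with slowly oscillating data is Fredholm on $L^p(\R_+)$
exactly when $A_\pm$ are invertible and a Mellin symbol does not vanish,
provided that each of $A_\pm$ is an absolutely convergent series in one
shift without interior fixed points. We characterize the groups of shifts
for which this criterion is true. The condition on the group does not depend
on $p$ and holds for all amenable groups, whatever their fixed points. Under
this condition the criterion and its one-sided versions hold on the whole
norm-closed algebra, also for systems. The condition can fail: there is a
three-term functional operator with two smooth shifts that is Fredholm but
not invertible.
\end{abstract}

\maketitle

\section{Introduction}
A bounded operator $N$ with closed range is called $n$-normal if
$\dim\ker N<\infty$, $d$-normal if $\dim\ker N^*<\infty$, and Fredholm if it
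has both properties. An operator is left (right) Fredholm if it has a left
(right) inverse modulo the ideal $\cK$ of compact operators. We work on
$L^p(\R_+)$, where $\R_+=(0,\infty)$ and $1<p<\infty$.

Let $SO$ be the $C^*$-algebra of bounded continuous functions on $\R_+$ whose
oscillation on $[r,2r]$ tends to zero as $r\to0$ and as $r\to\infty$. Let
$\Delta$ be the set of its characters that vanish on $C_0(\R_+)$, and write
$a(\xi):=\xi(a)$. The increasing $C^1$-diffeomorphisms $\alpha$ of $\R_+$ with
$\log\alpha'\in SO$ form a group $G$, whose elements we call shifts. They may
have fixed points in $\R_+$; those that have none form the class $SOS$. For
$\alpha\in G$ and $\gamma\in\C$ with $0<1/p+\operatorname{Re}\gamma<1$, put
$\omega_\alpha(t):=\log[\alpha(t)/t]$ and
\[
U_\alpha f:=(\alpha')^{1/p}(f\circ\alpha),\quad
(S_\gamma f)(t):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_0^\infty
\Big(\frac t\tau\Big)^\gamma\frac{f(\tau)}{\tau-t}\,d\tau,\quad
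P_\gamma^\pm:=\frac{I\pm S_\gamma}2 .
\]
For a subgroup $\Gamma\subset G$, let $\fA_\Gamma$ be the norm closure of the
set of finite sums $\sum a_\alpha U_\alpha$ with $a_\alpha\in SO$ and
$\alpha\in\Gamma$. Let $\cF_\Gamma$ be the Banach algebra generated by
$\fA_\Gamma$, $S_0$, and $\cK$. It contains every $S_\gamma$. It also contains
the closed linear span $\cH$ of $\cK$ and of the operators with fixed
singularities
\[
f\mapsto a(t)\int_0^\infty k(t/\tau)f(\tau)\,\frac{d\tau}\tau,
\qquad a\in SO,\quad \int_0^\infty|k(t)|\,t^{1/p-1}\,dt<\infty .
\]
For $(\xi,x)\in\Delta\times\R$ there is a character $\sigma_{\xi,x}$ of $\cF_G$
(Lemma~\ref{le:symbol}) that vanishes on $\cK$ and satisfies
\[
\sigma_{\xi,x}(aI)=a(\xi),\quad
\sigma_{\xi,x}(U_\alpha)=e^{i\omega_\alpha(\xi)x},\quad
\sigma_{\xi,x}(S_\gamma)=s_\gamma(x):=\coth[\pi(x+i/p+i\gamma)].
\]
On matrices of operators it acts entrywise.

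A.~Karlovich, Yu.~Karlovich, and Lebre found sufficient conditions for the
Fredholmness of $(aI-bU_\alpha)P_0^++(cI-dU_\alpha)P_0^-$ with $\alpha\in SOS$
in \cite{KKL11a}, and proved their necessity in \cite{KKL11b}. Two shifts,
weights, and the index were treated in \cite{KKL17a,KKL17b}, and series in one
shift by Fern\'andez-Torres and Yu.~Karlovich \cite{FTK}. The strongest result
in this direction known to us is the following one, together with its
one-sided analogues.

\begin{theorem}[\cite{KKL18a,KKL18b}]\label{th:known}
Let $\alpha,\beta\in SOS$, $A_+=\sum_{k\in\mathbb Z}a_kU_\alpha^k$, and
$A_-=\sum_{k\in\mathbb Z}b_kU_\beta^k$, where $a_k,b_k\in SO$ and
$\sum_k(\|a_k\|_\infty+\|b_k\|_\infty)<\infty$. Then
$N=A_+P_\gamma^++A_-P_\gamma^-$ is Fredholm if and only if $A_\pm$ are
invertible and $\inf_x|\sigma_{\xi,x}(N)|>0$ for every $\xi\in\Delta$.
\end{theorem}

We determine which groups can replace the two cyclic groups here. Say that
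$\Gamma\subset G$ has \emph{property} (IO), for ``invariant oscillations'', if
for every finite $F\subset\Gamma$ there are $w_n\in L^2_{\rm loc}(\R_+)$ such
that
\begin{equation}\label{eq:IO}
\int_Jw_n\,dt\to0,\qquad \int_J|w_n|^2\,dt\to|J|,\qquad
\int_J|w_n\circ\alpha-w_n|^2\,dt\to0
\end{equation}
for all compact segments $J\subset\R_+$ and all $\alpha\in F$.

\begin{theorem}[Main result]\label{th:main}
Let the groups $\Gamma_+,\Gamma_-\subset G$ have property {\rm(IO)}, let
$m\ge1$, and let
\begin{equation}\label{eq:N}
N=A_+P_\gamma^++A_-P_\gamma^-+H,\qquad
A_\pm\in\fA_{\Gamma_\pm}^{m\times m},\quad H\in\cH^{m\times m}.
\end{equation}
Then $N$ is Fredholm (respectively, $n$-normal, $d$-normal, left Fredholm,
right Fredholm) on $L^p(\R_+,\C^m)$ if and only if
\begin{enumerate}
\item[(i)] both $A_+$ and $A_-$ are invertible (respectively, bounded below,
surjective, left invertible, right invertible);
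\item[(ii)] $\det\sigma_{\xi,x}(N)\ne0$ for all $(\xi,x)\in\Delta\times\R$.
\end{enumerate}
If $\Gamma_+=\Gamma_-=\Gamma$, then every $N\in\cF_\Gamma^{m\times m}$ has
exactly one representation \eqref{eq:N}.
\end{theorem}

The hypothesis on the groups cannot be weakened.

\begin{theorem}\label{th:sharp}
For each group $\Gamma\subset G$ and each $p\in(1,\infty)$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ has property {\rm(IO)};
\item[(b)] if $A_\pm\in\fA_\Gamma$ and $A_+P_\gamma^++A_-P_\gamma^-$ is
Fredholm, then $A_\pm$ are invertible;
\item[(c)] every Fredholm finite sum $\sum_{\alpha\in\Gamma}a_\alpha U_\alpha$
with $a_\alpha\in SO$ is invertible;
\item[(d)] $\fA_\Gamma\cap\cK=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:examples}
{\rm(a)} Every amenable subgroup of $G$ has property {\rm(IO)}.

{\rm(b)} Let $\alpha(t)=et$. There is a $C^\infty$ shift $\beta\in SOS$, equal
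to $t/e$ outside a compact segment, with the following property. For every
$p\in(1,\infty)$ there are $a,b,c\in C[0,\infty]$ such that
$aI-bU_\alpha-cU_\beta$ is Fredholm on $L^p(\R_+)$ and has nonzero kernel and
cokernel.
\end{theorem}

Thus the criterion of Theorem~\ref{th:known} extends to systems, to norm limits
in place of absolutely convergent series, and to all amenable groups, in
particular all abelian and solvable ones, with arbitrary sets of fixed points.
Three is the least possible number of terms in Theorem~\ref{th:examples}(b),
because a two-term operator is reduced to a cyclic group by multiplication by a
shift operator. As in Theorem~\ref{th:known}, condition (i) is left in terms of
functional operators. We do not compute the index.

Groups of shifts have been studied in other settings. Yu.~Karlovich and
Silbermann \cite{KS04} treated piecewise continuous data on $L^p$ for
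subexponential groups acting topologically freely. On Hilbert spaces there is
an extensive $C^*$-algebraic theory for amenable groups, see
\cite{AL94,BFK07}; for recent work on actions that are not topologically free,
see \cite{BNSS26,BSS26}. The equivalence (a)$\Leftrightarrow$(d) is related in
spirit to the description of strong ergodicity through averaging projections
by Li, Vigolo, and Zhang \cite{LVZ}. Theorem~\ref{th:examples}(a) relies on the
Connes--Feldman--Weiss theorem \cite{CFW81}. Part (b) relies on the restricted
spectral gap theorem of Bourgain and Yehudayoff \cite{BY13}; that such a gap
produces isolated eigenvalues of averaging operators on $L^2$ is known, see
\cite{BISG17}.

The sufficiency part and the necessity of (ii) need no assumption on the
groups. Their proofs adapt the localization and limit operator arguments of
\cite{KKL11a,KKL11b,KKL18a}. The main point is the necessity of (i). In
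\cite[Section~6.3]{KKL11b}, the shift $t\mapsto kt$ is handled by the
modulations $t^{2\pi in/|\log k|}$, which commute with it and separate $P_0^+$
from $P_0^-$. We replace them by almost invariant functions $w_n$, possibly
unbounded. The limits of the measures with densities $|w_n|^p$ form a closed
convex cone that does not depend on $p$. Either this cone contains a fixed
reference measure, and then (i) is necessary, or the Hahn--Banach theorem
supplies the coefficients of a counterexample.

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:symbol} we
construct the symbol and local regularizers. The cone is studied in
Section~\ref{sec:osc}, and Theorem~\ref{th:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:fail} contains the proofs of
Theorems~\ref{th:sharp} and~\ref{th:examples}(b). In Section~\ref{sec:amen} we
prove Theorem~\ref{th:examples}(a) and show that, for amenable groups,
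condition (i) remains necessary for $L^\infty$ coefficients and bi-Lipschitz
shifts.

\section{Slowly oscillating shifts and convolution operators}\label{sec:prelim}
\subsection{Notation}
We write $A\simeq B$ if $A-B$ is compact, $\|A\|_{\ess}$ for the norm modulo
$\cK$, and $\rightharpoonup$ for weak convergence. Put $p':=p/(p-1)$. Recall
that an operator $N$ on a reflexive space is $n$-normal if and only if there
are no unit vectors $f_n\rightharpoonup0$ with $\|Nf_n\|\to0$. In that case
there is a $c_N>0$ such that
\begin{equation}\label{eq:lower}
\liminf\|Nf_n\|\ge c_N\liminf\|f_n\|\quad\text{whenever }f_n\rightharpoonup0 .
\end{equation}

\subsection{Properties of shifts}
\begin{lemma}\label{le:shifts}
If $\alpha\in G$ and $a\in SO$, then $\omega_\alpha\in SO$,
$a\circ\alpha\in SO$, and $t\alpha'(t)/\alpha(t)\to1$ as $t\to0$ and as
$t\to\infty$. The set $G$ is a group.
\end{lemma}
\begin{proof}
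The function $\alpha(t)/t=\int_0^1\alpha'(st)\,ds$ is bounded and bounded away
from zero. By dominated convergence it differs from $\alpha'$ by an element of
$C_0(\R_+)$. This gives the first and third claims. Since $\omega_\alpha$ is
bounded, $a\circ\alpha^{\pm1}-a\in C_0(\R_+)$. The chain rule now shows that
$G$ is a group.
\end{proof}

From now on we pass to $L^p(\R)$ by the isometry $f\mapsto e^{y/p}f(e^y)$ and
keep the names of all algebras and groups. Then $SO$ consists of the bounded
continuous functions whose oscillation on $[y,y+1]$ tends to zero as
$|y|\to\infty$. It contains $C(\Rb)$, where $\Rb=[-\infty,+\infty]$. A shift
$\alpha$ becomes
\[
g(y)=\log\alpha(e^y)=y+\omega_g(y),\qquad \omega_g\in SO,\quad g'(\pm\infty)=1,
\]
and $U_\alpha$ becomes $U_gf=(g')^{1/p}(f\circ g)$.

\subsection{Convolution operators}
Let $\widehat f(x)=\int f(y)e^{-ixy}dy$, and let $\psi(D)$ be the operator that
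multiplies $\widehat f$ by $\psi$. Let $\cV$ be the algebra of
$\psi\in C^\infty(\R)$ with $\psi'\in L^1(\R)$. For the next theorem see
\cite[Section~4]{KKL18a} and \cite[Corollary~6.4]{KKL11a}; part (a) is
Stechkin's inequality.

\begin{theorem}\label{th:conv}
Let $\psi\in\cV$.
\begin{enumerate}
\item[(a)] On $L^p(\R)$ one has $\|\psi(D)\|\le c_p(\|\psi\|_\infty+\|\psi'\|_1)$.
\item[(b)] $S_\gamma=s_\gamma(D)$, and $\psi(D)$ lies in the Banach algebra
generated by $I$ and $S_0$.
\item[(c)] $\psi(D)$ commutes modulo $\cK$ with $aI$ for $a\in SO$ and with
$U_g$ for $g\in SOS$.
\end{enumerate}
\end{theorem}

If $g\in G$ and $c>\|\omega_g\|_\infty$, then $g+c\in SOS$, and $U_g$ is the
product of $U_{g+c}$ and a translation. Hence
\begin{equation}\label{eq:comm}
\psi(D)N\simeq N\psi(D)\qquad(\psi\in\cV,\ N\in\cF_G).
\end{equation}
Fix real functions $q_\pm\in\cV$ with $q_++q_-=1$, $q_-(x)=q_+(-x)$, and
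$q_+(x)=1$ for $x\ge1$. Put $Q_\pm:=q_\pm(D)$, so that
$\overline{Q_+f}=Q_-\overline f$.

\section{The symbol and local regularizers}\label{sec:symbol}
\subsection{Operators with fixed singularities}
The functions $k$ with $\widehat k\in C_c^\infty(\R)$ are dense in $L^1(\R)$.
Therefore $\cH$ is the closed span of $\cK$ and the operators $a\psi(D)$ with
$a\in SO$ and $\psi\in C_c^\infty(\R)$. By Theorem~\ref{th:conv}(a), it
contains $\psi(D)$ whenever $\psi\in\cV$ and $\psi(\pm\infty)=0$. In
particular, $P_\gamma^\pm-Q_\pm\in\cH$.

\begin{lemma}\label{le:ideal}
The space $\cH$ is a two-sided ideal of $\cF_G$, and $\cH/\cK$ is commutative.
If $H\in\cH$ and $c\in C_0(\R)$, then $cH$ and $HcI$ are compact.
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty(\R)$ the function $\psi(D)f$ is entire, and Taylor's
formula gives
\[
U_g\psi(D)=(g')^{1/p}\sum_{j=0}^\infty\frac{\omega_g^j}{j!}\,\psi_j(D),
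\qquad\psi_j(x):=(ix)^j\psi(x).
\]
The series converges in norm because $\|\psi_j(D)\|\le C^{j+1}$. So
$U_g\psi(D)\in\cH$, and the first two claims follow from \eqref{eq:comm}. For
the last one we may assume, by approximation and \eqref{eq:comm}, that
$c\in C_c(\R)$ and that $H$ is the convolution with a function in $C_c(\R)$.
Then both operators have continuous compactly supported kernels.
\end{proof}

\subsection{Existence of the symbol}
\begin{lemma}\label{le:symbol}
For $(\xi,x)\in\Delta\times\R$ there is a character $\sigma=\sigma_{\xi,x}$ of
$\cF_G$ that vanishes on $\cK$ and takes $aI$, $U_g$, $\psi(D)$ to $a(\xi)$,
$e^{i\omega_g(\xi)x}$, $\psi(x)$. For each $N\in\cF_G^{m\times m}$ there are
unit vectors $e_k\rightharpoonup0$ in $L^p(\R)$ such that
\begin{equation}\label{eq:eigen}
\|N(e_kv)-e_k\sigma(N)v\|\to0\qquad(v\in\C^m).
\end{equation}
\end{lemma}
\begin{proof}
Fix countably many coefficients $a$ and shifts $g$. By
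\cite[Lemma~2.1]{KKL11b}, there are points $y_n$ with $|y_n|\to\infty$ such
that $a(y_n)\to a(\xi)$ and $\omega_g(y_n)\to\omega_g(\xi)$ for all of them.
Put $T_nf:=f(\cdot-y_n)$. For $f\in C_c(\R)$, slow oscillation and
$g'(\pm\infty)=1$ give
\[
T_n^{-1}aT_nf\to a(\xi)f,\qquad T_n^{-1}U_gT_nf\to f(\cdot+\omega_g(\xi))
\quad\text{in }L^p(\R).
\]
Let $f\in C_c(\R)$, $\|f\|_p=1$, and $f_k(y):=k^{-1/p}f(y/k)e^{ixy}$. Then
$\|f_k(\cdot+c)-e^{icx}f_k\|_p\to0$ for every $c\in\R$. For $\psi\in\cV$,
\[
\|\psi(D)f_k-\psi(x)f_k\|_p=\|(\psi(x+D/k)-\psi(x))f\|_p\to0,
\]
since the last function tends to zero in $L^2$ and is bounded in every $L^r$
with $1<r<\infty$. If $n(k)$ grows fast enough, the unit vectors
$e_k:=T_{n(k)}f_k$ are therefore approximate eigenvectors of all the chosen
generators, with the stated eigenvalues. They are weakly null because
$\|e_k\|_\infty\to0$, so $Ke_k\to0$ for $K\in\cK$.

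Consequently, the value prescribed for a polynomial in the generators is at most
its operator norm in modulus. Thus $\sigma$ is well defined and extends to
$\cF_G$. Each $N$ is a limit of polynomials in countably many generators, which
gives \eqref{eq:eigen}.
\end{proof}

\subsection{Regularization at bounded frequencies}
\begin{lemma}\label{le:reg}
If $N\in\cF_G^{m\times m}$ satisfies condition {\rm(ii)} and
$\varphi\in C_c^\infty(\R)$, then $BN\simeq\varphi(D)$ for some bounded
operator $B$.
\end{lemma}
\begin{proof}
Choose $\psi\in C_c^\infty(\R)$ with $\varphi\psi=\varphi$. We compute in the
commutative Banach algebra $\mathcal Z:=(\C I+\cH)/\cK$. Let $\chi$ be a
character of $\mathcal Z$ with $\chi(\psi(D))=1$. Then
$\xi(a):=\chi(a\psi(D))$ is a character of $SO$, and $\xi\in\Delta$ by
Lemma~\ref{le:ideal}. Moreover, $\chi$ induces a nonzero character of the
convolution algebra $L^1(\R)$. So there is an $x\in\R$ with
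$\chi(\phi(D))=\phi(x)$ for all $\phi\in C_c^\infty(\R)$. Hence
$\chi(a\phi(D))=\chi(a\psi(D)\phi(D))=a(\xi)\phi(x)$, that is,
$\chi=\sigma_{\xi,x}$.

The matrix $M:=\psi(D)N$ has entries in $\mathcal Z$. By the above and (ii), no
character vanishes at both $\det M$ and $I-\psi(D)$. Hence
$z\det M+z'(I-\psi(D))=I$ for some $z,z'\in\mathcal Z$. Multiplying by
$\varphi(D)$, we see that any representative $B$ of
$\varphi(D)z\,(\operatorname{adj}M)\,\psi(D)$ will do.
\end{proof}

\section{Almost invariant oscillations}\label{sec:osc}
\subsection{A substitute for limit operators}
The next lemma does not require multiplication by $w_n$ to be bounded or
invertible. Let $\cD$ be either $C_c(\R)$ or the space of compactly supported
functions in $L^\infty(\R)$.

\begin{lemma}\label{le:transfer}
Let $N,A$ be bounded operators on $L^p(\R,\C^m)$. Suppose that for every
$\eps>0$ there are an operator $A'$ with $\|A-A'\|\le\eps$ and
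$A'\cD^m\subset\cD^m$, and functions $w_n\in L^p_{\rm loc}(\R)$, such that
$\int\phi|w_n|^pdy\to\int\phi\,dy$ for all $\phi\in\cD$ and
\begin{equation}\label{eq:transfer}
w_nf\rightharpoonup0,\quad\|(N-A)(w_nf)\|\to0,\quad\|A'(w_nf)-w_nA'f\|\to0
\qquad(f\in\cD^m).
\end{equation}
Then $\|A\|\le\|N\|_{\ess}$. If $N$ is $n$-normal, then $A$ is bounded below.
If $N$ is left Fredholm, then $A$ is left invertible.
\end{lemma}
\begin{proof}
For $f\in\cD^m$ we have $\|w_nf\|\to\|f\|$, $\|w_nA'f\|\to\|A'f\|$, and
\begin{equation}\label{eq:transfer2}
\limsup\|N(w_nf)-w_nA'f\|\le\eps\|f\|.
\end{equation}
Hence $\|Af\|\le(\|N\|_{\ess}+2\eps)\|f\|$. If $N$ is $n$-normal, then
\eqref{eq:lower} gives $\|Af\|\ge(c_N-2\eps)\|f\|$. This proves the first two
claims.

Let $BN\simeq I$, and take $\eps$ with $2\eps\|B\|<1$. Put
$w_n^*:=|w_n|^{p-2}w_n$, with $w_n^*=0$ where $w_n=0$. For $f,h\in\cD^m$ we
have $\|w_n^*h\|_{p'}\to\|h\|_{p'}$ and
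$\langle w_nf,w_n^*h\rangle\to\langle f,h\rangle$. The limit along a free
ultrafilter
\[
\langle Lf,h\rangle:=\lim\,\langle B(w_nf),w_n^*h\rangle
\]
thus defines an operator $L$ with $\|L\|\le\|B\|$. By \eqref{eq:transfer2},
$\|LA'-I\|\le\eps\|B\|$. So $\|LA-I\|<1$, and $A$ is left invertible.
\end{proof}

\subsection{Cones of limit measures}
Let $\rho(y):=1/[\pi(1+y^2)]$, and regard $\mu:=\rho\,dy$ as a probability
measure on the compact space $\Rb$. Every $g\in G$ is a homeomorphism of $\Rb$,
and $r_g:=g'\,(\rho\circ g)/\rho$ is a strictly positive function in $C(\Rb)$.
The isometry $E:L^p(\mu)\to L^p(\R)$, $Ew:=\rho^{1/p}w$, satisfies
\begin{equation}\label{eq:E}
E(w\circ g)=r_g^{-1/p}U_gEw .
\end{equation}

Fix a finite set $F\subset G$. Call a finite measure $\nu\ge0$ on $\Rb$
\emph{conformal} if
\[
\int(\phi\circ g)\,r_g\,d\nu=\int\phi\,d\nu\qquad(g\in F)
\]
for all $\phi\in C(\Rb)$, and hence for all Borel $\phi\ge0$. The measure $\mu$
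is conformal. Call $w=\{w_n\}\subset L^p(\mu)$ an \emph{$(F,p)$-sequence} if
\[
w_n\rightharpoonup0,\qquad\|w_n\circ g-w_n\|_{L^p(\mu)}\to0\quad(g\in F),
\]
and the measures $|w_n|^p\mu$ have a weak-star limit $\nu_w$ on $\Rb$. Given
the other conditions, the last one always holds along a subsequence. Call $w$
\emph{analytic} if, in addition, $\|\rho\,Q_-Ew_n\|_p\to0$. Let $\cC_p(F)$ be
the set of the measures $\nu_w$ of all $(F,p)$-sequences, and $\cC_p^+(F)$ the
corresponding set for analytic ones. The weak and weak-star topologies involved
are metrizable on bounded sets, so we may use diagonal sequences.

\begin{lemma}\label{le:cone}
Let $\cC$ be $\cC_p(F)$ or $\cC_p^+(F)$.
\begin{enumerate}
\item[(a)] Every measure in $\cC$ is conformal.
\item[(b)] If $\nu\in\cC$, $\nu'$ is conformal, and $\nu'\ll\nu$, then
$\nu'\in\cC$.
\item[(c)] $\cC$ is a weak-star closed convex cone.
\end{enumerate}
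\end{lemma}
\begin{proof}
(a) Pass to the limit in
$\int(\phi\circ g)r_g|w_n\circ g|^pd\mu=\int\phi|w_n|^pd\mu$, using that
$|w_n\circ g|^p-|w_n|^p\to0$ in $L^1(\mu)$.

(b) Let $\nu=\nu_w$ and $\nu'=h\nu$. For Borel $\phi\ge0$ and $g\in F$,
\[
\int(\phi\circ g)r_gh\,d\nu=\int\phi h\,d\nu
=\int(\phi\circ g)r_g(h\circ g)\,d\nu .
\]
So $h\circ g=h$ almost everywhere with respect to $\nu$. Choose
$\phi_k\in C(\Rb)$ tending to $h^{1/p}$ in $L^p(\nu)$. Composition with $g$ is
bounded on $L^p(\nu)$ by conformality, so $\phi_k\circ g-\phi_k\to0$ in
$L^p(\nu)$. For fixed $k$ and $n\to\infty$,
\begin{equation}\label{eq:diag}
\begin{gathered}
\phi_kw_n\rightharpoonup0,\qquad|\phi_kw_n|^p\mu\to|\phi_k|^p\nu,\\
\|(\phi_kw_n)\circ g-\phi_kw_n\|_{L^p(\mu)}\to
\|\phi_k\circ g-\phi_k\|_{L^p(\nu)}.
\end{gathered}
\end{equation}
If $w$ is analytic, then also $\rho\,Q_-E(\phi_kw_n)\to0$ by \eqref{eq:comm}. A
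diagonal sequence $\phi_kw_{n(k)}$ shows that $\nu'\in\cC$.

(c) Clearly $\cC$ is stable under multiplication by nonnegative numbers. It is
closed by a diagonal argument, since the total mass is weak-star continuous.
Let $\nu_w,\nu_{w'}\in\cC$, and let $\{\phi_j\}$ be dense in the set of
nonnegative functions in $C(\Rb)$. As $k\to\infty$ we have
$w_n+w_k'\rightharpoonup w_n$. By weak lower semicontinuity, there are
increasing indices $k(n)$ such that $z_n:=w_n+w'_{k(n)}$ satisfies
\[
\int\phi_j|z_n|^pd\mu\ge\int\phi_j|w_n|^pd\mu-1/n\qquad(j\le n).
\]
Passing to a subsequence, we get $\nu_z\in\cC$ with $\nu_w\le\nu_z$. Also
$\nu_{w'}\le2^{p-1}(\nu_z+\nu_w)\le2^p\nu_z$. Now (a) and (b) give
$\nu_w+\nu_{w'}\in\cC$.
\end{proof}

\subsection{Coincidence of the cones}
We shall use an elementary fact. If $\Phi,\Psi\ge0$ are continuous on a compact
space and $\Phi$ vanishes wherever $\Psi$ does, then for every $\eta>0$ there
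is a constant $C_\eta$ with
\begin{equation}\label{eq:compact}
\Phi\le\eta+C_\eta\Psi .
\end{equation}

\begin{theorem}\label{th:cones}
All the cones $\cC_p(F)$ and $\cC_p^+(F)$, $1<p<\infty$, are equal to one cone
$\cC(F)$. A group $\Gamma$ has property {\rm(IO)} if and only if
$\mu\in\cC(F)$ for every finite $F\subset\Gamma$.
\end{theorem}
\begin{proof}
Let $w$ be an $(F,p)$-sequence. We pass to subsequences when necessary. Put
\[
u_n:=E^{-1}Q_+Ew_n,\qquad v_n:=E^{-1}Q_+E\overline{w_n}.
\]
These are $(F,p)$-sequences by \eqref{eq:comm} and \eqref{eq:E}. They are
analytic because $\rho\,Q_-Q_+$ is compact by Lemma~\ref{le:ideal}. Since
$w_n=u_n+\overline{v_n}$, we have $\nu_w\le2^{p-1}(\nu_u+\nu_v)$.
Lemma~\ref{le:cone} gives $\nu_w\in\cC_p^+(F)$. Thus $\cC_p(F)=\cC_p^+(F)$.

Let $1<r<\infty$, and let $M(z):=|z|^{p/r-1}z$ be the Mazur map, a
homeomorphism of $\C$. By homogeneity and \eqref{eq:compact} on the set
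$|z|^p+|z'|^p=1$,
\begin{align}
|Mz-Mz'|^r&\le\eta(|z|^p+|z'|^p)+C_\eta|z-z'|^p,\label{eq:M1}\\
|z-z'|^p&\le\eta(|z|^p+|z'|^p)+C_\eta|Mz-Mz'|^r.\label{eq:M2}
\end{align}
The functions $Mw_n$ are bounded in $L^r(\mu)$, and $(Mw_n)\circ g-Mw_n\to0$ in
that space by \eqref{eq:M1}. Write their weak limit as $Mu$ with
$u\in L^p(\mu)$. It is invariant under $F$, so $z_n:=Mw_n-Mu$ is an
$(F,r)$-sequence.

For $0\le\phi\in C(\Rb)$, put $L:=\limsup\|w_n-u\|_{L^p(\phi\mu)}$. Since
$w_n\rightharpoonup0$, we have $\|u\|_{L^p(\phi\mu)}\le L$, and hence
$\int\phi\,d\nu_w\le(2L)^p$. From \eqref{eq:M2},
\[
L^p\le\eta(2^p+1)L^p+C_\eta\int\phi\,d\nu_z .
\]
Taking $\eta(2^p+1)=1/2$, we obtain $\nu_w\le2^{p+1}C_\eta\nu_z$. Conformality
does not involve the exponent, so $\nu_w\in\cC_r(F)$ by Lemma~\ref{le:cone}.
This proves the first assertion.

In the variable $y$, conditions \eqref{eq:IO} say that $w_n\rightharpoonup0$
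and $w_n\circ g-w_n\to0$ in $L^2$ on each segment, and that
$\int\phi|w_n|^2d\mu\to\int\phi\,d\mu$ for $\phi\in C_c(\R)$. They hold for
every $(F,2)$-sequence with $\nu_w=\mu$. Conversely, assume them, and take
$\phi_k\in C_c(\R)$ with $0\le\phi_k\le1$ and $\phi_k\to1$ pointwise on $\R$.
Then \eqref{eq:diag} holds with $p=2$ and $\nu=\mu$, and a diagonal sequence
gives $\mu\in\cC_2(F)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
By Lemma~\ref{le:ideal}, after changing $H$ we may write \eqref{eq:N} as
\begin{equation}\label{eq:NQ}
N=A_+Q_++A_-Q_-+H .
\end{equation}
On $L^{p'}$ we have $U_g^*=U_{g^{-1}}$ and $\psi(D)^*=\overline\psi(D)$. By
\eqref{eq:comm}, $N^*$ is again of the form \eqref{eq:NQ}, with coefficients
$A_\pm^*$, and $\sigma_{\xi,x}(N^*)=\sigma_{\xi,x}(N)^*$. It therefore suffices
to treat $n$-normality and left Fredholmness. Duality then gives the other two
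one-sided statements, and the statements on $n$- and $d$-normality together
give the Fredholm one.

\subsection{Sufficiency}
For $k\ge2$, put $Q_\pm^k:=q_\pm(D\mp k)$. These operators are uniformly
bounded, and
\[
I=Q_+^k+Q_-^k+\varphi_k(D),\qquad
Q_\pm^kN\simeq NQ_\pm^k=A_\pm Q_\pm^k+HQ_\pm^k,
\]
where $\varphi_k\in C_c^\infty(\R)$. If $\psi\in C_c^\infty(\R)$, then
$\psi(D)Q_\pm^k=0$ for large $k$. Hence
$\eps_k:=\max_\pm\|HQ_\pm^k\|_{\ess}\to0$. By (ii) and Lemma~\ref{le:reg},
there are operators $B_k$ with $B_kN\simeq\varphi_k(D)$.

Let $\|A_\pm f\|\ge c\|f\|$ with $c>0$. Suppose $\|Nf_n\|\to0$ for some unit
vectors $f_n\rightharpoonup0$. Then $\varphi_k(D)f_n\to0$ and
$c\limsup_n\|Q_\pm^kf_n\|\le\eps_k$. So $c\le2\eps_k$ for all $k$, which is
impossible. Thus $N$ is $n$-normal.

If $L_\pm A_\pm=I$, then
\[
(B_k+L_+Q_+^k+L_-Q_-^k)N\simeq I+L_+HQ_+^k+L_-HQ_-^k .
\]
The right side is invertible modulo $\cK$ for large $k$, so $N$ is left
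Fredholm.

\subsection{Necessity of condition (i)}
We apply Lemma~\ref{le:transfer} with $A=A_+$ and $\cD=C_c(\R)$. Approximate
$A_+$ within $\eps$ by $A'=\sum_{g\in F}a_gU_g$, where $F\subset\Gamma_+$ is
finite. By Theorem~\ref{th:cones}, there is an analytic $(F,p)$-sequence $w$
with $\nu_w=\mu$. Then $\int\phi|w_n|^pdy\to\int\phi\,dy$ for $\phi\in\cD$. For
$f\in\cD^m$ we have $w_nf\rightharpoonup0$ and
\[
A'(w_nf)-w_nA'f=\sum_{g\in F}(w_n\circ g-w_n)\,a_gU_gf\to0 .
\]
Next, $N-A_+=(A_--A_+)Q_-+H$. Lemma~\ref{le:ideal} gives $H(w_nf)\to0$. By
\eqref{eq:comm} and analyticity,
\[
Q_-(w_nf)=Q_-(\rho^{-1/p}f\,Ew_n)=\rho^{-1/p}f\,Q_-Ew_n+o(1)\to0 .
\]
So \eqref{eq:transfer} holds. For $A_-$, take an analytic sequence for a finite
subset of $\Gamma_-$ and use $\overline{w_n}$, which satisfies
$Q_+(\overline{w_n}f)\to0$. Lemma~\ref{le:transfer} yields the necessity of (i)
and the estimate
\begin{equation}\label{eq:est}
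\|A_\pm\|\le\|N\|_{\ess}.
\end{equation}

\subsection{Necessity of condition (ii)}
If $\sigma_{\xi,x}(N)v=0$ for a unit vector $v\in\C^m$, then $\|N(e_kv)\|\to0$
by \eqref{eq:eigen}. Hence $N$ is not $n$-normal, and so not left Fredholm.

\subsection{Structure of the algebra $\cF_\Gamma$}
Let $\Gamma_\pm=\Gamma$. The operators $Q_+Q_-$, $Q_\pm^2-Q_\pm$, and
$S_0-Q_++Q_-$ lie in $\cH$. By \eqref{eq:comm} and Lemma~\ref{le:ideal}, the
operators \eqref{eq:NQ} form a subalgebra of $\cF_\Gamma^{m\times m}$ that
contains its generators. By \eqref{eq:est}, this subalgebra is closed and $N$
determines $A_\pm$. Theorem~\ref{th:main} is proved. \qed

\section{Fredholm functional operators that are not invertible}\label{sec:fail}
\subsection{A general construction}
\begin{lemma}\label{le:construction}
Let $F\subset G$ be finite and $\mu\notin\cC(F)$. Suppose there are functions
$\theta_g\in C(\Rb)$, strictly positive on $\Rb$, such that
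\begin{equation}\label{eq:balance}
\sum_{g\in F}\int(\phi\circ g-\phi)\,\theta_g\,d\mu=0\qquad(\phi\in L^1(\mu)).
\end{equation}
Then for every $p\in(1,\infty)$ some operator $A=a_0I+\sum_{g\in F}a_gU_g$ with
coefficients in $C(\Rb)$ is Fredholm of index zero on $L^p(\R)$ and is not
invertible. The Banach algebra generated by $I$ and $A$ contains a nonzero
projection of finite rank.
\end{lemma}
\begin{proof}
By \eqref{eq:E} we may work on $L^p(\mu)$. After scaling,
$\sum_g\theta_g\le1/2$. Put
\[
Tw:=\Big(1-\sum_{g\in F}\theta_g\Big)w+\sum_{g\in F}\theta_g\,(w\circ g).
\]
Then $\int Tw\,d\mu=\int w\,d\mu$ and $|Tw|^p\le T|w|^p$, so $\|T\|\le1$. By
strict convexity, $|Tw|^p=T|w|^p$ at a point $y$ only if all the values $w(y)$
and $w(g(y))$ coincide. Regard these values and $y\in\Rb$ as independent
variables. Homogeneity and \eqref{eq:compact} give the pointwise inequality
\[
\sum_{g\in F}|w\circ g-w|^p\le\eta\,T|w|^p+C_\eta\big(T|w|^p-|Tw|^p\big).
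\]
Integrating, we get
\begin{equation}\label{eq:convex}
\sum_{g\in F}\|w\circ g-w\|^p\le\eta+C_\eta(1-\|Tw\|^p)\qquad(\|w\|=1).
\end{equation}

By Lemma~\ref{le:cone}(c) and the Hahn--Banach theorem, there is a real
$V\in C(\Rb)$ with
\begin{equation}\label{eq:V}
\int V\,d\mu=1,\qquad\int V\,d\nu\le0\quad\text{for all }\nu\in\cC(F).
\end{equation}
Put $B_\eps:=e^{\eps V}T$ for $\eps>0$. For strictly positive $w\in C(\Rb)$,
concavity gives $\log B_\eps w\ge\eps V+T\log w$. By induction,
$\int\log(B_\eps^k1)\,d\mu\ge k\eps$. Jensen's inequality yields
$\|B_\eps^k1\|\ge e^{k\eps}$. So the spectral radius of $B_\eps$ is at least
$e^\eps$.

We claim that, for some $\eps>0$, the operator $\lambda I-B_\eps$ is $n$-normal
whenever $|\lambda|\ge e^\eps$. Otherwise, for each $n$ there is a weakly null
sequence of unit vectors $w$ along which $\|B_{1/n}w\|^p$ has a limit that is
at least $e^{p/n}>1+p/n$. Choosing one term from each sequence, we find unit
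vectors $w_n\rightharpoonup0$ with
\[
1+\frac pn\le\|B_{1/n}w_n\|^p
=\|Tw_n\|^p+\frac pn\int V|Tw_n|^pd\mu+O(n^{-2}).
\]
Since $\|T\|\le1$, it follows that $\|Tw_n\|\to1$ and
$\liminf\int V|Tw_n|^pd\mu\ge1$. By \eqref{eq:convex}, $w_n\circ g-w_n\to0$ for
$g\in F$, and hence $Tw_n-w_n\to0$. So a subsequence is an $(F,p)$-sequence
with $\int V\,d\nu_w\ge1$. This contradicts \eqref{eq:V} and proves the claim.

Fix such an $\eps$. The index of semi-Fredholm operators is locally constant.
Hence the set $|\lambda|\ge e^\eps$ lies in the unbounded component $\Omega$ of
the Fredholm domain of $B_\eps$, where the index is zero. This set contains a
point $\lambda_0$ of the spectrum, and we take $A:=\lambda_0I-B_\eps$.

By the analytic Fredholm theorem, the spectrum of $B_\eps$ is discrete in
$\Omega$, and the Riesz projection at $\lambda_0$ has finite nonzero rank. A
small circle around $\lambda_0$ lies in the unbounded component of the
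resolvent set. There the resolvent is a norm limit of polynomials in $B_\eps$,
so the same is true of the projection.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}
Theorem~\ref{th:main} gives (a)$\Rightarrow$(b). Taking $A_+=A_-$, we get
(b)$\Rightarrow$(c) and, from \eqref{eq:est}, (a)$\Rightarrow$(d).

If (a) fails, then $\mu\notin\cC(F)$ for some finite $F\subset\Gamma$.
Enlarging $F$, we may assume that $F=F^{-1}$. Take $\theta_g:=r_g^{1/2}$, the
weights used in \cite{LVZ}. Since $r_{g^{-1}}\circ g=1/r_g$, a change of
variable gives
$\int(\phi\circ g)\theta_g\,d\mu=\int\phi\,\theta_{g^{-1}}\,d\mu$. So
\eqref{eq:balance} holds, and Lemma~\ref{le:construction} shows that (c) and
(d) fail. \qed

\subsection{Proof of Theorem~\ref{th:examples}(b)}
We need the restricted spectral gap theorem of \cite{BY13}. The form below is
\cite[Corollary~C]{BISG17} for the action of $SL_2(\R)$ on the projective line.

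\begin{theorem}\label{th:BY}
For every compact segment $J\subset\R$ and every neighborhood of the identity
in $SL_2(\R)$, there are M\"obius maps $u_1,\dots,u_k$ with matrices in that
neighborhood and a finite-dimensional space $Y\subset L^2(J)$ such that
\[
\Pi f:=\frac1k\sum_{j=1}^k(u_j')^{1/2}(f\circ u_j)
\]
satisfies $\|\Pi f\|_2\le\frac12\|f\|_2$ for all $f\in L^2(J)\ominus Y$.
\end{theorem}

Take $J=[1/3,2/3]$ and $f\in C_c(\R)$ supported in $J$ with $\|f\|_2=1$. Choose
the neighborhood so small that $\|\Pi f\|_2\ge3/4$ and
$J\subset u_j([1/4,3/4])\subset(0,1)$ for all $j$. Extend $u_j|_{[1/4,3/4]}$ to
an increasing $C^\infty$ diffeomorphism $h_j$ of $[0,1]$ that is the identity
near the endpoints. For $s\in[0,1]$ and $1\le j\le k$, put
\[
h(2j+s):=2j+h_j(s),\qquad h(2j+1+s):=2j+1+h_j^{-1}(s),
\]
and let $h(y):=y$ elsewhere. Set
\[
\tau(y):=y+1,\qquad\zeta(y):=h(y)-1,\qquad F:=\{\tau,\zeta\}.
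\]
Since $|h(y)-y|<1$, both maps belong to $SOS$. In the variable $t=e^y$ they are
the shifts $\alpha$ and $\beta$ of the theorem. It remains to verify the two
hypotheses of Lemma~\ref{le:construction}.

Suppose $w$ is an $(F,2)$-sequence with $\nu_w=\mu$. Then
$w_n\circ g-w_n\to0$ in $L^2(\mu)$ for every $g$ in the group generated by $F$.
This group contains $g_j:=\tau^{-2j}\circ h\circ\tau^{2j}$, which equals $u_j$
on $[1/4,3/4]$. So $\Pi=k^{-1}\sum_jU_{g_j}$ on $L^2(J)$. Therefore
$\Pi(w_nf)-w_n\Pi f\to0$, and $\|\Pi(w_nf)\|_2\to\|\Pi f\|_2\ge3/4$. But
$w_nf\rightharpoonup0$ and $\|w_nf\|_2\to1$, so this limit is at most $1/2$ by
Theorem~\ref{th:BY}. Hence $\mu\notin\cC(F)$.

Let $\ell$ be a positive continuous function equal to $1$ on $[2,2k+2]$ and to
$\rho$ near $\pm\infty$. Put $\delta(2j+s):=(h_j^{-1})'(s)-1$ for $s\in[0,1]$
and $1\le j\le k$, and $\delta:=0$ elsewhere. The functions
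\[
d_\tau(y):=\ell(y+1)+\delta(y+1)+\delta(y),\qquad
d_\zeta(y):=\ell(y)+\delta(y-1)
\]
are continuous and positive. Checking each interval $[n,n+1]$, we see that $h$
maps the measure $d_\zeta\,dy$ to $(\ell+\delta)\,dy$. Thus the image of
$d_\tau\,dy$ under $\tau$ and the image of $d_\zeta\,dy$ under $\zeta$ have the
densities
\[
\ell(y)+\delta(y)+\delta(y-1)\qquad\text{and}\qquad\ell(y+1)+\delta(y+1).
\]
Their sum is $d_\tau+d_\zeta$. This is \eqref{eq:balance} for
$\theta_\tau:=d_\tau/\rho$ and $\theta_\zeta:=d_\zeta/\rho$, which both tend to
$1$ at $\pm\infty$. Lemma~\ref{le:construction} now gives the required
operator. \qed

\section{Amenable groups of shifts}\label{sec:amen}
\subsection{Modulations with measurable phases}
Let $\cL\supset G$ be the group of increasing bi-Lipschitz homeomorphisms of
$\R$. Every increasing bi-Lipschitz homeomorphism of $\R_+$ becomes an element
of $\cL$ in the variable $y=\log t$. By a \emph{phase} we mean a function
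$\kappa:\R\to\R$ that agrees with an element of $\cL$ on each piece of a
countable Borel partition of a set of full measure.

\begin{lemma}\label{le:phase}
Let $\kappa$ be a phase, $f\in L^p(\R)$, $\psi\in\cV$, and $\psi(+\infty)=0$.
Then $e^{i\lambda\kappa}f\rightharpoonup0$ and
$\|\psi(D)(e^{i\lambda\kappa}f)\|_p\to0$ as $\lambda\to+\infty$.
\end{lemma}
\begin{proof}
By linearity and density, we may assume that $\kappa=g\in\cL$ and that $f$ is
bounded with compact support. The first claim is the Riemann--Lebesgue lemma
after a change of variable. Put $f_\lambda:=e^{i\lambda g}f$. For $s\in\R$,
\[
\frac1{2\pi}\int e^{isx/\lambda}|\widehat{f_\lambda}(x)|^2dx
=\int e^{i\lambda[g(y+s/\lambda)-g(y)]}f(y+s/\lambda)\overline{f(y)}\,dy
\to\int e^{isg'(y)}|f(y)|^2dy .
\]
Let $c:=\operatorname{ess\,inf}g'>0$. By L\'evy's continuity theorem,
$\int_{x\le c\lambda/2}|\widehat{f_\lambda}|^2dx\to0$. Hence
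$\psi(D)f_\lambda\to0$ in $L^2$. These functions are bounded in every $L^r$
with $1<r<\infty$, so they tend to zero in $L^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:examples}(a)}
Let $F$ be a finite subset of an amenable subgroup of $\cL$. It generates a
countable amenable group that preserves Lebesgue null sets. By the
Connes--Feldman--Weiss theorem \cite{CFW81}, on an invariant Borel set of full
measure the orbit equivalence relation of this group is an increasing union of
Borel equivalence relations $\mathcal R_n$ with finite classes.

Let $\kappa_n(y)$ be the least point of the $\mathcal R_n$-class of $y$. It is
a Borel function and $\kappa_n(y)$ lies in the orbit of $y$, so $\kappa_n$ is a
phase. For $g\in F\cup F^{-1}$ and almost every $y$, we have
$\kappa_n(g(y))=\kappa_n(y)$ for all large $n$. Thus, for any real numbers
$\lambda_n$, the functions
\begin{equation}\label{eq:wn}
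w_n:=e^{i\lambda_n\kappa_n}
\end{equation}
satisfy $|w_n|=1$ and $w_n\circ g-w_n\to0$ almost everywhere. By
Lemma~\ref{le:phase} and separability, $w_nI\to0$ in the weak operator topology
if $\lambda_n$ grows fast enough. This gives \eqref{eq:IO}. \qed

\subsection{Necessity of condition (i) for measurable data}
\begin{theorem}\label{th:rough}
Let $\Gamma_\pm\subset\cL$ be amenable, and let $A_\pm$ be norm limits of
finite sums $\sum a_gU_g$ with $g\in\Gamma_\pm$ and
$a_g\in L^\infty(\R)^{m\times m}$. If $N=A_+P_\gamma^++A_-P_\gamma^-$ has one
of the five properties listed in Theorem~{\rm\ref{th:main}}, then the
corresponding version of condition {\rm(i)} holds.
\end{theorem}
\begin{proof}
Put $\psi:=(1-s_\gamma)/2$, so that $\psi(+\infty)=0$. Then
\[
N-A_+=(A_--A_+)\psi(D),\qquad(N-A_+)^*=\overline\psi(D)(A_--A_+)^* .
\]
If $\kappa$ is a phase and $g\in\cL$, then $\kappa\circ g$ is a phase and
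$aU_ge^{i\lambda\kappa}I=e^{i\lambda\kappa\circ g}aU_g$. By
Lemma~\ref{le:phase}, both $(N-A_+)e^{i\lambda\kappa}I$ and
$(N-A_+)^*e^{i\lambda\kappa}I$ tend strongly to zero as $\lambda\to+\infty$.

Given a finite sum $A'=\sum_{g\in F}a_gU_g$ close to $A_+$, we can therefore
choose $\lambda_n$ in \eqref{eq:wn} so that $w_nI\to0$ weakly, while
$(N-A_+)w_nI\to0$ and $(N-A_+)^*w_nI\to0$ strongly. The last condition in
\eqref{eq:transfer} holds for $A'$ and $(A')^*$ by dominated convergence. So
Lemma~\ref{le:transfer}, with the second choice of $\cD$, applies to the pairs
$(N,A_+)$ and $(N^*,A_+^*)$. This proves the assertion for $A_+$.

For $A_-$, let $\lambda\to-\infty$. By complex conjugation,
Lemma~\ref{le:phase} then holds for symbols with $\psi(-\infty)=0$, and the
same argument applies.
\end{proof}

\end{document}
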